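\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}

\title[Jump and oscillation constants]{The size of the jump and oscillation constants\\ of a general Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Ornstein--Uhlenbeck semigroup in $\R^n$ and every $1<p<\infty$, we determine the best constants in the $L^p$ jump and oscillation inequalities of order $2$, up to factors depending only on $p$. Both are comparable to $\kappa^{\max(1/p,1/2)}$, where $\kappa\ge1$ is an explicit measure of nonsymmetry. In particular, the dimension plays no role. The weak type $(1,1)$ constants lie between $c\kappa$ and $C\kappa\log(2d)$. Here $c$ and $C$ are absolute, and $d$ is an effective dimension which equals $n$ for the standard semigroup. All these inequalities fail when the diffusion matrix is singular.
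\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a real positive definite $n\times n$ matrix and $B$ a real matrix with spectrum in the open left half-plane. For $0<t\le\infty$, let $\gamma_t$ be the centered Gaussian measure with covariance $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$. The Ornstein--Uhlenbeck semigroup
\begin{equation}\label{Kolmo}
\cH_tf(x)=\int f(e^{tB}x-y)\,d\gamma_t(y)
\end{equation}
leaves $\gamma_\infty$ invariant, and in general it is not symmetric.

Casarino, Ciatti and Sj\"ogren proved in \cite{CCS} that $(\cH_t)$ satisfies a jump inequality of order $2$ in $L^p(\gamma_\infty)$, $1<p<\infty$, and an oscillation inequality of order $2$ and weak type $(1,1)$. They also showed that the order cannot be lowered. The weak type jump inequality is in \cite{CCSjump}, and the $L^p$ oscillation inequality follows from work of Le Merdy and Xu \cite{LMX}. The proofs in \cite{CCS,CCSjump} rest on pointwise kernel estimates, and their constants depend on $n$, $Q$ and $B$ in an unspecified way. For symmetric semigroups and $p>1$, constants depending only on $p$ are available \cite{JR,MSZ}.

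Our purpose is to find the true size of the constants. Two numbers will appear:
\begin{equation}\label{kd}
\kappa=1+\big\|Q^{-1/2}(BQ_\infty-Q_\infty B^*)Q^{-1/2}\big\|,
\qquad
d=\frac{\tr(Q_\infty^{-1}Q)}{\lambda_{\min}(Q_\infty^{-1}Q)},
\end{equation}
where $\lambda_{\min}$ is the least eigenvalue. The semigroup is symmetric exactly when $\kappa=1$, and $\kappa-1$ is the cotangent of its angle of analyticity in $L^2(\gamma_\infty)$; see \cite{CFMP}. The number $d$ equals $n$ whenever $Q$ is a multiple of $Q_\infty$, as for the standard semigroup. Table~\ref{tab} displays our results. The lower bounds hold for each individual semigroup, not merely for some examples.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
 & lower bound & upper bound\\ \hline
strong type $(p,p)$, $1<p<\infty$ & $c_p\,\kappa^{\max(1/p,1/2)}$ & $C_p\,\kappa^{\max(1/p,1/2)}$\\
weak type $(1,1)$ & $c\,\kappa$ & $C\,\kappa\log(2d)$
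\end{tabular}
\medskip
\caption{Best constants in the jump and oscillation inequalities of order $2$.}\label{tab}
\end{table}

At $p=1$, the dependence on the dimension has recently been studied for maximal operators. Spector and Stockdale \cite{SS} obtained the bound $O(\log n)$ for the Euclidean heat maximal operator. Wang, Yu, Zhang, Zhang and Zhao \cite{W} showed that dimension-free bounds for the heat, the standard Ornstein--Uhlenbeck and the Hardy--Littlewood maximal operators are equivalent. One version of their preprint proves the bound $O(\log\log n)$ for the Euclidean operators, and another announces a dimension-free bound. Those results concern symmetric semigroups and do not address jumps or oscillation, and we do not use them. We have not been able to decide whether the factor $\log(2d)$ in Table~\ref{tab} can be removed; see Remark~\ref{rem:open}.

The proofs use several known ideas. For $p>1$ we compare $\cH_t$ with ergodic averages, as in \cite{Stein,LMX}. The difference is transferred to the real line by Calder\'on's method \cite{Cal}, where the exponent $\max(1/p,1/2)$ appears for the same reason as in the change of aperture for area integrals \cite{Aus}. For $p=1$ we truncate the solution $\cH_tf$ instead of the function $f$, as is done for parabolic equations with $L^1$ data \cite{BG}. As in \cite{SS}, the logarithm counts time scales. The main point is that jumps and oscillation can be controlled through the \emph{decreases} of the truncated solution, and these are square summable over all scales at once (Lemma~\ref{onesided}).

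\subsection*{Contents of the sections}
Section~\ref{s:def} contains the definitions and the theorems, and Section~\ref{s:prel} some energy estimates. The upper bound for $p>1$ is proved in Section~\ref{s:strong}. Truncated solutions are studied in Section~\ref{s:trunc} and used in Section~\ref{s:weak} to prove the upper bound for $p=1$. Section~\ref{s:lower} gives the lower bounds and treats singular $Q$.

\subsection*{Notation}
Functions are real-valued. The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $p$ and on auxiliary test functions, \emph{never on $n$, $Q$ or $B$}. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the inner product of $L^2(\gamma_\infty)$. A dot denotes $\partial_t$, and $a_+=\max(a,0)$.

\section{Jump and oscillation inequalities}\label{s:def}

Let $F$ be a function on a subset of $\R_+$. For $\lambda>0$, let $N_\lambda(F)$ be the supremum of the number of nonoverlapping intervals $[s,t]$ with $|F(t)-F(s)|>\lambda$. In \cite{CCS} the intervals are required to be adjacent. That gives a smaller number, but our lower bounds use adjacent intervals, so all results hold for both definitions. For a finite increasing sequence $(t_i)$, set
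\[
\mathcal O_{\{t_i\}}(F)=\Big(\sum_i\sup_{t_{i-1}\le t\le t_i}|F(t)-F(t_i)|^2\Big)^{1/2}.
\]
Both $\lambda N_\lambda(F)^{1/2}$ and $\mathcal O_{\{t_i\}}(F)$ are at most
\[
\|F\|_{v(2)}=\sup_{\{t_i\}}\Big(\sum_i|F(t_i)-F(t_{i-1})|^2\Big)^{1/2}.
\]
For a family $F=(F_t)$ of functions on a probability space, put
\[
J^p(F)=\sup_{\lambda>0}\big\|\lambda N_\lambda(F)^{1/2}\big\|_p,\qquad
O^p(F)=\sup_{\{t_i\}}\big\|\mathcal O_{\{t_i\}}(F)\big\|_p,
\]
and $[F]_p=J^p(F)+O^p(F)$. Replacing $L^p$ by $L^{1,\infty}$ gives $J^{1,\infty}$, $O^{1,\infty}$ and $[F]_{1,\infty}$. All these quantities satisfy a quasi-triangle inequality, since $N_\lambda(F+G)\le N_{\lambda/2}(F)+N_{\lambda/2}(G)$.

For $1<p<\infty$, let $\mathbf J_p$ and $\mathbf O_p$ be the suprema of $J^p(\cH_tf:t>0)$ and $O^p(\cH_tf:t>0)$ over the unit ball of $L^p(\gamma_\infty)$. Define $\mathbf J_1$ and $\mathbf O_1$ in the same way, with $J^{1,\infty}$ and $O^{1,\infty}$. The two main theorems of \cite{CCS} say that $\mathbf J_p<\infty$ for $1<p<\infty$ and that $\mathbf O_1<\infty$. We sharpen them as follows.

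\begin{theorem}\label{thm1}
Let $1<p<\infty$. Every Ornstein--Uhlenbeck semigroup satisfies
\[
\mathbf J_p\simeq\mathbf O_p\simeq\kappa^{\max(1/p,1/2)},
\]
with constants depending only on $p$.
\end{theorem}

\begin{theorem}\label{thm2}
Every Ornstein--Uhlenbeck semigroup satisfies
\[
\kappa\lesssim\mathbf J_1\lesssim\kappa\log(2d),\qquad
\kappa\lesssim\mathbf O_1\lesssim\kappa\log(2d),
\]
with absolute constants. More precisely, if $\|f\|_1=1$ and $\mathfrak h=\int|f|\log^+|f|\,d\gamma_\infty\in[0,\infty]$, then
\begin{equation}\label{refined}
[\cH_tf:t>0]_{1,\infty}\lesssim\kappa\log\big(2+\min(d,\mathfrak h)\big).
\end{equation}
\end{theorem}

Thus for fixed $d$ the dependence on $\kappa$ is exact also at $p=1$. Moreover, \eqref{refined} contains an endpoint estimate that does not involve the dimension.

\section{Preliminaries}\label{s:prel}

\subsection{Normalization}
The numbers $\kappa$, $d$, $\mathbf J_p$ and $\mathbf O_p$ are invariant under linear changes of $x$ and dilations of $t$. We may therefore assume that
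\[
Q_\infty=I,\qquad B+B^*=-Q,\qquad Q\ge I,\qquad \tr Q=d.
\]
Then $\gamma=\gamma_\infty$ is the standard Gaussian measure. With $|x|_*=|Q^{1/2}x|$, we have
\begin{equation}\label{Bform}
\langle Bx,x\rangle=-\tfrac12|x|_*^2,\qquad
|\langle Bx,y\rangle|\le\tfrac\kappa2|x|_*|y|_*.
\end{equation}
The generator is $\cL=\frac12\tr(Q\nabla^2)+\langle Bx,\nabla\rangle$, and Gaussian integration by parts gives
\[
(\cL g,h)=\mathfrak b(g,h):=\int\langle\nabla g,B\nabla h\rangle\,d\gamma.
\]
Let $\cE(g)=\frac12\int|\nabla g|_*^2\,d\gamma$. By \eqref{Bform},
\begin{equation}\label{sector}
\mathfrak b(g,g)=-\cE(g),\qquad|\mathfrak b(g,h)|\le\kappa\,\cE(g)^{1/2}\cE(h)^{1/2}.
\end{equation}

The kernel of $\cH_t$ with respect to $\gamma$ is continuous, and it is bounded when $(t,x)$ stays in a compact subset of $\R_+\times\R^n$. Hence $\cH_tf(x)$ is continuous in $t$ and in $f\in L^1(\gamma)$. Since $N_\lambda$ and $\mathcal O_{\{t_i\}}$ are lower semicontinuous under pointwise convergence, upper bounds need only be proved for a dense class of $f$ and for finite sets of rational times.

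\subsection{Energy estimates}
For $g\in L^2(\gamma)$, set
\[
e_g(\tau)=\int_0^\tau\cE(\cH_tg)\,dt=\tfrac12\big(\|g\|_2^2-\|\cH_\tau g\|_2^2\big).
\]

\begin{lemma}\label{energy}
For $g\in L^2(\gamma)$, $\tau,\delta>0$ and $m=1,2,\dots$,
\begin{align}
\int_0^\tau t^{2m-1}\|\partial_t^m\cH_tg\|_2^2\,dt&\le C_m\,\kappa^{2m}e_g(\tau),\label{e1}\\
\|\cH_\delta g-g\|_2^2+\|\cH_\delta^*g-g\|_2^2&\lesssim\min\big(\kappa\,e_g(\delta),\,e_g(1)\big),\label{e2}\\
\|\cH_\delta g-g\|_2^2&\lesssim e_g(2\kappa\delta).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We may take $g$ to be a polynomial. Write $g_t=\cH_tg$. Let $b_m$ be the left-hand side of \eqref{e1}, and let $a_m=\int_0^\tau t^{2m}\cE(\partial_t^mg_t)\,dt$. Since $\partial_t\|\partial_t^mg_t\|_2^2=-2\cE(\partial_t^mg_t)$, an integration by parts gives $a_m\le mb_m$ for $m\ge1$. By \eqref{sector}, $b_m\le\kappa(a_{m-1}a_m)^{1/2}$. Thus $b_m\le m\kappa^2a_{m-1}$, and \eqref{e1} follows by induction from $a_0=e_g(\tau)$.

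By \eqref{sector}, $|\partial_t(g_t,g_{\delta-t})|\le\kappa\big(\cE(g_t)+\cE(g_{\delta-t})\big)$. Integration over $[0,\delta/2]$ yields $(g,g_\delta)\ge\|g_{\delta/2}\|_2^2-\kappa e_g(\delta)$. Each term on the left of \eqref{e2} is therefore at most
\[
2\|g\|_2^2-2(g,g_\delta)\le6\kappa\,e_g(\delta).
\]
Each is also at most $4\|g-\bar g\|_2^2$, where $\bar g=\int g\,d\gamma$. The Gaussian Poincar\'e inequality and $Q\ge I$ give $\|g_1-\bar g\|_2^2\le e^{-1}\|g-\bar g\|_2^2$. So $\|g-\bar g\|_2^2\lesssim e_g(1)$, and \eqref{e2} is proved.

Let $k=\lceil\kappa\rceil$ and $h=g_\delta-g$. Apply \eqref{e2} to $g_{i\delta}$ for $0\le i<k$. For at least one such $i$ we get $\|\cH_{i\delta}h\|_2^2\lesssim\kappa k^{-1}e_g(k\delta)$. Now \eqref{e3} follows from $\|h\|_2^2=\|\cH_{i\delta}h\|_2^2+2e_h(i\delta)$ and $e_h(i\delta)\le4e_g(k\delta)$.
\end{proof}

\subsection{The stationary process}
Let $(X_s)_{s\in\R}$ be the stationary Markov process with continuous paths, law $\gamma$ and transition semigroup $\cH_t$. Then
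\begin{equation}\label{process}
\E[g(X_{s+t})\mid X_r,\ r\le s]=\cH_tg(X_s),\qquad
\E[g(X_{-t})\mid X_0]=\cH_t^*g(X_0).
\end{equation}
We use two classical results, for which we refer to \cite{JKRW,MSZ}.
\begin{enumerate}
\item[(M)] Every martingale $(Y_i)$ satisfies $[Y]_2+\|\sup_i|Y_i|\|_2\lesssim\sup_i\|Y_i\|_2$.
\item[(E)] If $\vartheta$ preserves a probability measure and $1<p<\infty$, then
\[
\Big[\frac1k\sum_{i=0}^{k-1}F\circ\vartheta^i:k\ge1\Big]_p\lesssim\|F\|_p.
\]
\end{enumerate}
The next lemma is essentially in \cite{MSZ}. We include a short proof.

\begin{lemma}\label{cond}
Let $1<p<\infty$, and let $G_t=\E[F_t\mid\mathcal G]$ for $t$ in a finite set and a fixed $\sigma$-algebra $\mathcal G$. Then $[G]_p\lesssim[F]_p$.
\end{lemma}

\begin{proof}
For the oscillation this is Jensen's inequality. For the jumps, let $r=\max(1,2/p)<2$ and
\[
\Psi(F)=\sup_{\{t_i\}}\sum_i\big(|F(t_i)-F(t_{i-1})|-\lambda\big)_+^r.
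\]
The functional $\Psi^{1/r}$ is convex, and hence so is $\Psi^{p/2}$. Further,
\[
\lambda^rN_{2\lambda}\le\Psi\le\sum_{k\ge0}(2^{k+1}\lambda)^rN_{2^k\lambda}.
\]
Jensen's inequality and the summation of a geometric series give
\[
\lambda^r\|N_{2\lambda}(G)\|_{p/2}\le\|\Psi(F)\|_{p/2}\lesssim\lambda^{r-2}J^p(F)^2.\qedhere
\]
\end{proof}

\section{The strong type $(p,p)$}\label{s:strong}

In this section we prove the upper bound in Theorem~\ref{thm1}. We begin on the real line. Let $\psi$ be smooth and supported in $[0,2]$, with integral $0$. For $a\ge1$, set
\[
\Psi_rF(y)=\int\psi(s)F(y+rs)\,ds,\qquad
\mathcal G_aF(y)=\Big(\int_0^\infty|\Psi_rF(y+ar)|^2\,\frac{dr}r\Big)^{1/2}.
\]

\begin{lemma}\label{line}
For $1<p<\infty$, one has $\|\mathcal G_aF\|_{L^p(\R)}\lesssim a^{(1/p-1/2)_+}\|F\|_{L^p(\R)}$. The constant depends only on $p$ and $\|\psi\|_{C^2}$.
\end{lemma}

\begin{proof}
For $p=2$, use Plancherel's theorem. Let $p>2$ and $w\ge0$, and let $w^*$ be the Hardy--Littlewood maximal function of $w$. Since $\int_{2^k}^{2^{k+1}}w(y-ar)\,dr/r\lesssim w^*(y)$,
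\begin{align*}
\int(\mathcal G_aF)^2w\,dy&\lesssim\int\sum_{k\in\Z}\sup_{2^k\le r\le2^{k+1}}|\Psi_rF|^2\,w^*\,dy\\
&\lesssim\int\!\!\int_0^\infty\big(|\Psi_rF|^2+|r\partial_r\Psi_rF|^2\big)\frac{dr}r\,w^*\,dy.
\end{align*}
The inner integral is a sum of squares of two classical Littlewood--Paley functions. The claim follows by duality in $L^{p/2}$.

For $p<2$ it suffices, by Marcinkiewicz interpolation, to prove the weak type $(1,1)$ with constant $C\sqrt a$. Given a level $\lambda$, make the Calder\'on--Zygmund decomposition $F=g+\sum b_I$ at height $\sqrt a\,\lambda$. By the $L^2$ bound, $|\{\mathcal G_ag>\lambda\}|\lesssim\sqrt a\,\|F\|_1/\lambda$. The union of the dilated intervals $10aI$ satisfies the same bound.

Suppose that $y$ is at distance $D\ge5a|I|$ from the center of $I$. Then $\Psi_rb_I(y+ar)$ vanishes unless
\[
\frac{D-|I|}{a+2}\le r\le\frac{D+|I|}a.
\]
This interval has $dr/r$ measure $O(1/a)$, and $r\simeq D/a$ in it. The cancellation of $b_I$ gives $|\Psi_rb_I|\lesssim|I|r^{-2}\|b_I\|_1$. Hence $\mathcal G_ab_I(y)\lesssim a^{3/2}|I|D^{-2}\|b_I\|_1$. The integral of this outside $10aI$ is $O(\sqrt a\,\|b_I\|_1)$, as required.
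\end{proof}

For $j\ge1$, define
\[
D^{j,\psi}_tf=\int\psi(s)\,\cH_{t(1+2^{-j}s)}f\,ds,\qquad
G^{j,\psi}f=\Big(\int_0^\infty|D_t^{j,\psi}f|^2\,\frac{dt}t\Big)^{1/2}.
\]

\begin{lemma}\label{square}
For $1<p<\infty$ there is an integer $M=M(p)\ge1$ with the following property. If $\int s^k\psi(s)\,ds=0$ for $0\le k<M$, then
\[
\|G^{j,\psi}f\|_p\lesssim2^{j(1/p-1/2)_+}\min(1,\kappa2^{-j})^2\,\|f\|_p.
\]
\end{lemma}

\begin{proof}
Let $f$ be bounded. Fix $\tau,R>0$, and let $F(y)=f(X_y)\chi_{[0,R+3\tau]}(y)$ and $a=2^j$. For $0\le y\le R$ and $ar\le\tau$, \eqref{process} gives
\[
D_{ar}^{j,\psi}f(X_y)=\E[\Psi_rF(y+ar)\mid X_y].
\]
Let $G_\tau$ denote $G^{j,\psi}$ with the integration restricted to $t\le\tau$. Jensen's inequality and Lemma~\ref{line} yield
\[
R\,\|G_\tau f\|_p^p\le\E\|\mathcal G_aF\|_{L^p(\R)}^p\lesssim a^{p(1/p-1/2)_+}(R+3\tau)\|f\|_p^p.
\]
Letting $R\to\infty$ and then $\tau\to\infty$, we get
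\begin{equation}\label{transf}
\|G^{j,\psi}f\|_p\lesssim2^{j(1/p-1/2)_+}\|f\|_p,\qquad1<p<\infty.
\end{equation}

The moment conditions make $\psi$ the $M$th derivative of a function supported in $[0,2]$. Therefore
\[
|D_t^{j,\psi}f|\lesssim(2^{-j}t)^M\int_0^2\big|\cL^M\cH_{t(1+2^{-j}s)}f\big|\,ds,
\]
and \eqref{e1} gives $\|G^{j,\psi}f\|_2\lesssim(\kappa2^{-j})^M\|f\|_2$. Write $1/p=(1-\theta)/p_0+\theta/2$ with $1<p_0<\infty$ and $0<\theta<1$, and take $M\ge2/\theta$. For $2^j>\kappa$, interpolate the $L^2$ bound with \eqref{transf} at $p_0$. For $2^j\le\kappa$, use \eqref{transf} itself.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
Let $f$ be bounded and continuous. Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and $\int s^k\varphi\,ds=0$ for $1\le k<M$. Then $\psi(s)=\varphi(s)-\frac12\varphi(s/2)$ satisfies the hypothesis of Lemma~\ref{square}. By telescoping, we have the pointwise identity
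\begin{equation}\label{tele}
\cH_tf=\int\varphi(s-1)\,\cH_{ts}f\,ds+\sum_{j\ge1}D_t^{j,\psi}f.
\end{equation}

Let $\mathcal M_t=t^{-1}\int_0^t\cH_s\,ds$. Apply (E) to $f(X_0)$ and a small time shift of the process, condition on $X_0$ using Lemma~\ref{cond}, and let the shift tend to $0$. This gives $[\mathcal M_tf]_p\lesssim\|f\|_p$. The first term in \eqref{tele} equals
\[
-\int s\varphi'(s-1)\,\mathcal M_{ts}f\,ds.
\]
An average in $s$ is a conditional expectation on a product space. So by Lemma~\ref{cond} this term obeys the same bound.

An integration by parts shows that
\[
t\partial_tD_t^{j,\psi}=2^jD_t^{j,\psi_j},\qquad\psi_j(s)=-\big((1+2^{-j}s)\psi(s)\big)'.
\]
Lemma~\ref{square} applies to the $\psi_j$, uniformly in $j$. The inequality $|a-b|^2\le2\big|a|a|-b|b|\big|$ implies $\|F\|_{v(2)}^2\le4\int|F\dot F|\,dt$. Thus
\[
\|D_t^{j,\psi}f\|_{v(2)}\le2\cdot2^{j/2}\big(G^{j,\psi}f\cdot G^{j,\psi_j}f\big)^{1/2}.
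\]
Consequently, the $v(2)$ seminorm of the series in \eqref{tele} has $L^p$ norm at most a constant times
\[
\sum_{j\ge1}2^{j\max(1/p,1/2)}\min(1,\kappa2^{-j})^2\,\|f\|_p\lesssim\kappa^{\max(1/p,1/2)}\|f\|_p.\qedhere
\]
\end{proof}

\section{Truncated solutions}\label{s:trunc}

We turn to \eqref{refined}. After splitting $f$ into positive and negative parts and approximating, we may assume that
\[
f=c+\phi,\quad c>0,\quad0\le\phi\in C_c^\infty(\R^n),\quad
\|f\|_1\le2,\quad\int f\log^+f\,d\gamma\le\mathfrak h+1.
\]
Then $u_t=\cH_tf\ge c$, and $u_t$ and $\dot u_t=\cH_t\cL f$ are bounded, together with their $x$ derivatives. Fix a level $\alpha>0$ and put
\[
v_t=\min(u_t,\alpha).
\]
For $s<t$ we have $\cH_{t-s}v_s\le v_t$, so $a(t)=\int v_t\,d\gamma$ is nondecreasing. Define a measure $\omega$ on $\R_+$ by
\[
\omega[s,t]=\int_s^t\cE(v_r)\,dr+\alpha\big(a(t)-a(s)\big).
\]

\begin{lemma}\label{basic}
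One has $\omega(\R_+)\le4\alpha$, and for $s<t$
\begin{equation}\label{b1}
\|v_t-\cH_{t-s}v_s\|_2^2\le\omega[s,t],\qquad e_{v_s}(t-s)\le\omega[s,t].
\end{equation}
Moreover,
\begin{align}
\|v_{s+\delta}-v_s\|_2^2&\lesssim\kappa\,\omega[s,s+\delta],&&\delta>0,\label{b2}\\
\|v_{s+\delta}-v_s\|_2^2&\lesssim\omega[s,s+\min(2\kappa\delta,1)],&&0<\delta\le1.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Let $\Theta(y)=\int_0^y\min(r,\alpha)\,dr$, so that $\Theta(u)=\frac12v^2+\alpha(u-v)$ and $0\le\Theta(u)\le\alpha u$. We have
\[
\partial_t\int\Theta(u_t)\,d\gamma=\mathfrak b(u_t,v_t)=\mathfrak b(v_t,v_t)=-\cE(v_t).
\]
Hence $\int_0^\infty\cE(v_t)\,dt\le2\alpha$. Since $0\le a\le2$, the first claim follows. As $\int u_t\,d\gamma$ is constant, we also get
\begin{equation}\label{ident}
\tfrac12\big(\|v_s\|_2^2-\|v_t\|_2^2\big)+\alpha\big(a(t)-a(s)\big)=\int_s^t\cE(v_r)\,dr.
\end{equation}
The function $v_t-\cH_{t-s}v_s$ takes values in $[0,\alpha]$ and has integral $a(t)-a(s)$. This proves the first part of \eqref{b1}. It also shows that
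\[
\|v_t\|_2^2-\|\cH_{t-s}v_s\|_2^2\le2\alpha\big(a(t)-a(s)\big),
\]
which together with \eqref{ident} proves the second part. Finally, \eqref{b2} and \eqref{b3} follow from \eqref{b1}, \eqref{e2} and \eqref{e3}.
\end{proof}

\subsection{A one-sided estimate}
Inequality \eqref{b2} controls one scale $\delta$ at a time. For the decreases of $v$, the same bound holds for the sum over all scales.

\begin{lemma}\label{onesided}
For any compact interval $J\subset\R_+$,
\[
\sum_{\delta\in2^{\Z}}\frac1\delta\int_{\{s:\,[s,s+\delta]\subset J\}}\big\|(v_s-v_{s+\delta})_+\big\|_2^2\,ds\lesssim\kappa\,\omega(J).
\]
\end{lemma}

\begin{proof}
If $\Phi$ is smooth and concave, then $(\partial_t-\cL)\Phi(u)=-\frac12\Phi''(u)|\nabla u|_*^2\ge0$. Approximating $\min(\cdot,\alpha)$ by such $\Phi$, with $0\le\Phi'\le1$, we obtain
\begin{equation}\label{super}
(v_t-v_s,h)\ge\int_s^t\mathfrak b(v_r,h)\,dr
\end{equation}
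for all $h\ge0$ in the domain of $\cE$.

Let $\cA\ge0$ be the self-adjoint operator with quadratic form $\cE$. Then $e^{-t\cA}$ is the Ornstein--Uhlenbeck semigroup with drift $-Q/2$, so it preserves positivity. By \eqref{sector} and the Riesz representation theorem, there is a unique $\rho_r\in L^2(\gamma)$ of mean $0$ such that
\[
\mathfrak b(v_r,h)=-(\rho_r,\cA^{1/2}h),\qquad\|\rho_r\|_2^2\le\kappa^2\cE(v_r).
\]
Put $S_\delta=e^{-\kappa\delta\cA}$, and test \eqref{super} with $h=S_\delta h_0$ for arbitrary $h_0\ge0$. It follows that $S_\delta(v_s-v_{s+\delta})\le\int_s^{s+\delta}\cA^{1/2}S_\delta\rho_r\,dr$. Thus
\[
(v_s-v_{s+\delta})_+\le|v_s-S_\delta v_s|+|v_{s+\delta}-S_\delta v_{s+\delta}|+\int_s^{s+\delta}|\cA^{1/2}S_\delta\rho_r|\,dr.
\]
The sum in the lemma is therefore at most a constant times
\[
\int_J\sum_{\delta\in2^\Z}\Big(\delta^{-1}\|v_r-S_\delta v_r\|_2^2+\delta\,\|\cA^{1/2}S_\delta\rho_r\|_2^2\Big)dr.
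\]
For $\xi\ge0$ one has $\sum_\delta\delta^{-1}(1-e^{-\kappa\delta\xi})^2\lesssim\kappa\xi$ and $\sum_\delta\delta\xi e^{-2\kappa\delta\xi}\lesssim1/\kappa$. By the spectral theorem, the integrand is $O(\kappa\,\cE(v_r))$.
\end{proof}

\subsection{Very short intervals}
For an interval $J$, define the function
\[
V(J)=\sup\Big(\sum_i(v_{s_i}-v_{t_i})_+^2\Big)^{1/2}
\]
of $x$, the supremum being taken over finite families of nonoverlapping intervals $[s_i,t_i]\subset J$.

A \emph{block} is an interval $I=[T,T+\ell]$ with $T\in\{\dots,\frac14,\frac12,1,2,3,\dots\}$ and $\ell=\min(T,1)$. The blocks tile $\R_+$. Let
\[
I'=[T-\ell/4,\,T+5\ell/4],\qquad I^*=[T-\ell/2,\,T+2\ell].
\]
The $I^*$ have bounded overlap, so $\sum_I\omega(I^*)\lesssim\alpha$. Let $K$ be the least integer with
\[
2^K\ge\big(2+\min(d,\mathfrak h)\big)^2.
\]
The following lemma is the only place where $d$ and $\mathfrak h$ enter.

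\begin{lemma}\label{fine}
For each block $I$, let $\mathcal C_I$ be a finite family of nonoverlapping subintervals of $I'$, of length at most $2^{-K}\ell/\kappa$. Then
\[
\sum_I\sum_{J\in\mathcal C_I}\|V(J)\|_2^2\lesssim\kappa\alpha.
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $2^K\ge d^2$.} We need two inequalities. The first is of Li--Yau type \cite{LY}. Since $Q\ge I$, we have $\|e^{rB}\|^2\le e^{-r}$ and $Q_r=I-e^{rB}e^{rB^*}\ge(1-e^{-r})I$. So $e^{rB^*}Q_r^{-1}e^{rB}\le I/r$. Differentiating the Gaussian kernel in \eqref{Kolmo} twice, we see that $\nabla^2\cH_rF\ge-r^{-1}(\cH_rF)I$ for bounded $F\ge0$. By \eqref{Bform},
\begin{equation}\label{LiYau}
-\partial_r\cH_rF\le\frac d{2r}\,\cH_rF+\frac\kappa2\,|x|_*|\nabla\cH_rF|_*.
\end{equation}

The second is the Hardy inequality
\begin{equation}\label{Hardy}
\int_{|x|_*>4d}|x|_*^2\,z^2\,d\gamma\lesssim\cE(z)+\|z\|_2^2,
\end{equation}
for bounded Lipschitz $z$. To prove it, let $\zeta=\min\big(1,(|x|_*/(2d)-1)_+\big)$ and $h=\zeta z$. Then $|\nabla\zeta|_*\le\|Q\|/(2d)\le1/2$, and $d\le|x|_*^2/4$ on the support of $h$. Integration by parts gives
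\[
\int|x|_*^2h^2\,d\gamma=\int\big(d\,h^2+2h\langle Qx,\nabla h\rangle\big)d\gamma
\le\frac12\int|x|_*^2h^2\,d\gamma+8\,\cE(h),
\]
and \eqref{Hardy} follows.

Fix a block and let $\sigma=T-\ell/2$. For $t>\sigma$, write
\[
g_t=\cH_{t-\sigma}v_\sigma,\qquad z_t=v_t-g_t\ge0.
\]
By \eqref{b1} and \eqref{e1},
\begin{equation}\label{zbounds}
\sup_{t\in I'}\|z_t\|_2^2+\int_{I'}\cE(z_t)\,dt\lesssim\omega(I^*),\qquad
\int_{I'}\|\dot g_t\|_2^2\,dt\lesssim\frac{\kappa^2}\ell\,\omega(I^*).
\end{equation}
In the open set $\{u<\alpha\}$ we have $z_t=\cH_{t-\sigma}(u_\sigma-v_\sigma)$, so \eqref{LiYau} applies there. Almost everywhere in its complement, $\dot z=-\dot g$. Therefore $-\dot z\le Y+Z$ almost everywhere in $\R^n\times I'$, where
\[
Y=\frac{2d}\ell\,z+2\kappa d\,|\nabla z|_*+|\dot g|,\qquad
Z=\kappa\,|x|_*\,\chi_{\{|x|_*>4d\}}\,|\nabla z|_*.
\]
From \eqref{Hardy}, \eqref{zbounds} and $\ell\le1$ we get
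\begin{equation}\label{YZ}
\int_{I'}\|Y\|_2^2\,dt\lesssim\frac{\kappa^2d^2}\ell\,\omega(I^*),\qquad
\int_{I'}\int zZ\,d\gamma\,dt\lesssim\kappa\,\omega(I^*).
\end{equation}

Fix $x$ outside a null set, and suppose that $\Delta=z_s-z_t>0$ with $s<t$ in $I'$. From time $s$ until $z$ has first fallen by $\Delta/2$, we have $z\ge\Delta/2$. Hence
\[
\frac\Delta2\le\int_s^tY\,dr+\frac2\Delta\int_s^tzZ\,dr,
\]
so that $\Delta^2\le4\big(\int_s^tY\,dr\big)^2+8\int_s^tzZ\,dr$. Since $v=z+g$ and $|\dot g|\le Y$, it follows that
\[
V(J)^2\lesssim|J|\int_JY^2\,dt+\int_JzZ\,dt,\qquad J\in\mathcal C_I.
\]
Here $|J|\le\ell/(\kappa d^2)$. So \eqref{YZ} gives $\sum_{J\in\mathcal C_I}\|V(J)\|_2^2\lesssim\kappa\,\omega(I^*)$, and we sum over $I$.

\emph{Case 2: $2^K\ge\mathfrak h+2$.} We bound the Fisher information in the time variable by the entropy; for symmetric semigroups, compare \cite{LLL}. Let $q=\dot u/u$ and $P(t)=\int uq^2\,d\gamma$. Then
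\[
\dot P=2\mathfrak b(\dot u,q)-\mathfrak b(u,q^2)=-\int u|\nabla q|_*^2\,d\gamma.
\]
Put $W(t)=\int|\nabla u|_*^2u^{-1}d\gamma=-2\,\partial_t\int u\log u\,d\gamma$, so that $\int_0^\infty W\,dt\le2(\mathfrak h+2)$. By \eqref{Bform}, $P=\mathfrak b(u,q)\le\frac\kappa2W^{1/2}(-\dot P)^{1/2}$. Also $\int_0^\tau t^2(-\dot P)\,dt\le2\int_0^\tau tP\,dt$ for every $\tau$. The Cauchy--Schwarz inequality now gives
\[
\int_0^\infty tP(t)\,dt\le\kappa^2(\mathfrak h+2).
\]
For $t\in J\in\mathcal C_I$ we have $|J|\le2t/(2^K\kappa)$. Further, $V(J)^2\le|J|\int_J\dot v^2\,dt$ and $\dot v^2\le\alpha uq^2$. The sum in the lemma is thus $\lesssim\alpha2^{-K}\kappa^{-1}\int_0^\infty tP\,dt\le\kappa\alpha$.
\end{proof}

\section{The weak type $(1,1)$}\label{s:weak}

We keep the notation of Section~\ref{s:trunc}. The first proposition deals with the behavior of $v$ inside the blocks, and the second with its values at their endpoints.

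\begin{proposition}\label{short}
One has $\sum_I\|V(I)\|_2^2\lesssim\kappa K\alpha$.
\end{proposition}

\begin{proof}
We use a Rademacher--Menshov argument. Let $m$ be the integer with $4\kappa\le2^m<8\kappa$. In a block $I=[T,T+\ell]$, write $\delta_j=2^{-j}\ell$. Every subinterval of $I$ splits into at most one interval with endpoints in $T+\delta_m\Z$ and at most two intervals of length at most $\delta_m$. We treat the two kinds separately.

For $0\le j\le m$, let
\[
\Sigma_j^2=\sum_I\sum_{0\le i<2^j}|v_{T+(i+1)\delta_j}-v_{T+i\delta_j}|^2,
\]
and apply \eqref{b3} to each term. Suppose that $r\in[s,s+\min(2\kappa\delta_j,1)]$, where $s=T+i\delta_j$. Since $\ell\le s$, we then have
\[
\max(2^{j-m-1}r,\,r-1)\le s\le r.
\]
For given $r$, this confines $s$ to $O(m-j+1)$ blocks. Hence
\[
\|\Sigma_j\|_2^2\lesssim2^j(m-j+1)\,\alpha,\qquad\text{and}\qquad
\sum_{j=0}^m\|\Sigma_j\|_2\lesssim\sqrt{\kappa\alpha}.
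\]
An interval of the first kind is a union of dyadic subintervals of $I$, at most two of each length $\delta_j$. By Minkowski's inequality, these intervals contribute at most $\sqrt2\sum_j\Sigma_j$ to $\big(\sum_IV(I)^2\big)^{1/2}$.

For the second kind, fix $I$. Given $\theta\in[0,\delta_m]$ and $m\le j\le m+K$, let $\mathcal D_j$ consist of the intervals $\theta+[i\delta_j,(i+1)\delta_j]$, $i\in\Z$, that meet $I$. They lie in $I'$. Put
\[
U_I^2=\sum_{j=m}^{m+K}\sum_{[s,t]\in\mathcal D_j}(v_s-v_t)_+^2.
\]
By Lemma~\ref{onesided}, the mean value of $\|U_I\|_2^2$ with respect to $\theta$ is $O(\kappa\,\omega(I^*))$. We fix a $\theta$, independent of $x$, for which $\|U_I\|_2^2\lesssim\kappa\,\omega(I^*)$.

An interval of the second kind splits into at most two members of each $\mathcal D_j$ and at most two further intervals, each contained in a member of $\mathcal D_{m+K}$. By the Cauchy--Schwarz inequality, the contribution of the second kind to $V(I)^2$ is at most a constant times
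\[
K\,U_I^2+\sum_{J\in\mathcal D_{m+K}}V(J)^2.
\]
Integrate, sum over $I$ and apply Lemma~\ref{fine}.
\end{proof}

For each left endpoint $T$ of a block, let $w_T=\cH_T^*v_T$. The next proof adapts Rota's argument \cite{Rota} to a supermartingale.

\begin{proposition}\label{long}
One has
\[
\sum_T\|v_T-w_T\|_2^2\lesssim\kappa\alpha\qquad\text{and}\qquad
[w]_2^2+\big\|\sup_Tw_T\big\|_2^2\lesssim\alpha.
\]
\end{proposition}

\begin{proof}
By \eqref{e2} and \eqref{b1}, $\|v_T-w_T\|_2^2\lesssim\kappa\,\omega[T,T+\ell]$. This gives the first estimate.

For the second, take finitely many endpoints $T_1>\dots>T_k$. Let $M_i=v_{T_i}(X_{-T_i})$ and $\mathcal F_i=\sigma(X_r:r\le-T_i)$. By \eqref{process} and the inequality $\cH_{t-s}v_s\le v_t$, the sequence $(M_i)$ is a supermartingale with values in $[0,\alpha]$. Moreover, $\E[M_i\mid X_0]=w_{T_i}(X_0)$.

Write $M_i=Y_i-A_i$, where $Y$ is a martingale and $A$ is predictable and increasing, with $A_1=0$. Then $\E[A_k-A_i\mid\mathcal F_i]\le\alpha$ and $\E A_k\le\E M_1\le2$. Thus
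\[
\E A_k^2\le2\sum_{i<k}\E\big[(A_{i+1}-A_i)(A_k-A_i)\big]\le4\alpha.
\]
Since $\E M_k^2\le2\alpha$, also $\E Y_k^2\lesssim\alpha$. We apply (M) to $Y$ and observe that $\|A\|_{v(2)}\le A_k$. This gives $[M]_2^2+\|\sup_iM_i\|_2^2\lesssim\alpha$. Reversing the order of the times changes the oscillation by at most a factor $2$. Lemma~\ref{cond} and Jensen's inequality now complete the proof.
\end{proof}

\begin{proof}[Proof of \eqref{refined}]
Extend $w$ to $\R_+$ by letting it equal $w_T$ in $[T,T+\ell)$, and put $r=v-w$. For each block, let
\[
\mu_I=|v_T-w_T|+|v_{T+\ell}-v_T|+V(I).
\]
For $t\in I$ we have $v_T-V(I)\le v_t\le v_{T+\ell}+V(I)$. Hence $|r|\le\mu_I$ in $[T,T+\ell)$. By \eqref{b2} and the two propositions,
\begin{equation}\label{mu}
\sum_I\|\mu_I\|_2^2\lesssim\kappa K\alpha.
\end{equation}
We claim that, pointwise,
\begin{equation}\label{pointwise}
\lambda^2N_\lambda(r)\lesssim\sum_I\mu_I^2,\qquad
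\mathcal O_{\{t_i\}}(r)^2\lesssim\sum_I\mu_I^2+\sum_i|v_{t_i}-v_{t_{i-1}}|^2.
\end{equation}

Consider first those intervals of a nonoverlapping family that are not contained in a single half-open block. Each half-open block meets at most two of them. So they contribute $O(\sum_I\mu_I^2)$ to both left-hand sides.

Next consider intervals inside one half-open block, where $r$ is continuous and differs from $v$ by a constant. For the oscillation, we use
\[
\sup_{t_{i-1}\le t\le t_i}|v_t-v_{t_i}|\le V([t_{i-1},t_i])+|v_{t_i}-v_{t_{i-1}}|
\]
and $\sum_iV([t_{i-1},t_i])^2\le V(I)^2$.

For the jumps, there are at most $V(I)^2/\lambda^2$ decreases larger than $\lambda$. To each increase larger than $\lambda$, assign a band $[k\lambda/2,(k+1)\lambda/2]$, $k\in\Z$, that it crosses. Between two increases with the same band, there is an interval in which $r$ descends from the top of the band to the bottom and stays strictly inside it in between. These intervals do not overlap, even for different bands, so there are at most $4V(I)^2/\lambda^2$ of them. The number of bands used is at most $4\mu_I/\lambda$, and it is $0$ unless $\mu_I>\lambda/2$. So the block contains $O(\mu_I^2/\lambda^2)$ jumps, and \eqref{pointwise} is proved.

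Combining \eqref{mu}, \eqref{pointwise}, \eqref{b2} and Proposition~\ref{long}, we arrive at
\begin{equation}\label{L2v}
[v]_2^2+\big\|\sup_tv_t\big\|_2^2\lesssim\kappa K\alpha.
\end{equation}
Let $\mathcal V$ be one of the functionals $\lambda N_\lambda^{1/2}$ and $\mathcal O_{\{t_i\}}$. At points where $\sup_tv_t<\alpha$, we have $u_t=v_t$ for all $t$. By Chebyshev's inequality,
\[
\gamma\{\mathcal V(u)>\alpha\}\le\gamma\big\{\sup_tv_t\ge\alpha\big\}+\gamma\{\mathcal V(v)>\alpha\}\lesssim\frac{\kappa K}\alpha.
\]
This proves \eqref{refined}, and with it the upper bounds in Theorem~\ref{thm2}.
\end{proof}

\begin{remark}\label{rem:open}
Let $\mathbf M$ be the weak type $(1,1)$ constant of the maximal operator $\sup_t|\cH_tf|$, which is finite by \cite{CCSmax}. Estimate \eqref{L2v} shows that $\mathbf M\lesssim\kappa\log(2d)$. It also gives
\[
\gamma\{\mathcal V(u)>\beta\}\lesssim\frac{\mathbf M}\alpha+\frac{\kappa K\alpha}{\beta^2}
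\]
for all $\alpha,\beta>0$. Optimizing in $\alpha$, we get
\[
\mathbf J_1+\mathbf O_1\lesssim\big(\mathbf M\,\kappa\log(2d)\big)^{1/2}.
\]
For the standard semigroup, a dimension-free bound for $\mathbf M$, as announced in \cite{W}, would thus improve our $\log(2n)$ to $\sqrt{\log(2n)}$. Whether $\mathbf J_1\simeq\mathbf O_1\simeq\kappa$ remains open.
\end{remark}

\section{Lower bounds, and failure for singular $Q$}\label{s:lower}

In this section $Q$ may be only positive semidefinite, as long as $Q_\infty$ is invertible. We normalize so that $Q_\infty=I$. Then still $B+B^*=-Q$, and $|\cdot|_*$ is a seminorm.

\begin{proposition}\label{lower}
Let $1\le p<\infty$. Suppose that $|\xi|_*\le1$, $|\eta|_*\le1$ and $\beta=\langle B\xi,\eta\rangle\ge1000$. Then the constants in the jump and oscillation inequalities of weak type $(p,p)$ are $\gtrsim\beta^{\max(1/p,1/2)}$.
\end{proposition}

\begin{proof}
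Far out in the direction $\xi$, the semigroup looks like a planar diffusion with a strong drift. For large $R$, write $x=R\xi+y$ and
\[
\pi_R(x)=R\,\big(\langle y,\xi\rangle,\langle y,\eta\rangle\big)\in\R^2.
\]
The vectors $\xi$ and $\eta$ are linearly independent, since otherwise $|\beta|=\frac12|\langle Q\xi,\eta\rangle|\le\frac12$. We have
\[
d\gamma(x)=e^{-R^2|\xi|^2/2}\,e^{-R\langle y,\xi\rangle}\,d\gamma(y).
\]
Split $y$ into its components in the span of $\xi,\eta$ and orthogonal to it. We then see that there are numbers $c_R>0$ such that, for large $R$,
\begin{equation}\label{meas}
\gamma\{\pi_R\in\Omega\}\simeq\gamma\{\pi_R\in\Omega,\ |y|\le3\sqrt n\}\simeq c_R\,|\Omega|
\end{equation}
for all Borel sets $\Omega\subset[-1,1]\times[-\beta,\beta]$, with absolute constants.

Let $F$ be $1$-Lipschitz in $\R^2$, and let $t=\tau/R^2$ with $\tau\le1/200$. By \eqref{Kolmo},
\[
\cH_t(F\circ\pi_R)(x)=\E F\big(\pi_R(e^{tB}x)+G\big),
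\]
where $G$ is a centered Gaussian vector. As $R\to\infty$, uniformly in $|y|\le3\sqrt n$,
\[
\E|G|^2\le2\tau+o(1),\qquad
\pi_R(e^{tB}x)=\pi_R(x)+\tau\big(-\tfrac12|\xi|_*^2,\,\beta\big)+o(1).
\]
Put $m=\lfloor\beta/200\rfloor$ and $t_i=i/(\beta R^2)$. Since $\tau/2+\sqrt{2\tau}<1/8$, we get for large $R$
\begin{equation}\label{shift}
\big|\cH_{t_i}(F\circ\pi_R)(x)-F\big(\pi_R(x)+(0,i)\big)\big|\le\tfrac18,
\qquad1\le i\le m,\quad|y|\le3\sqrt n.
\end{equation}
Let $D_k$ be the disc with center $(0,k)$ and radius $1/8$. From now on we consider only points with $|y|\le3\sqrt n$.

First take $F=F_0$, where $F_0(\zeta)=(1-|\zeta|)_+$. If $\pi_R(x)\in D_{-i}$ with $2\le i\le m$, then by \eqref{shift} the increment from $t_{i-1}$ to $t_i$ is at least $1/2$. By \eqref{meas}, such $x$ form a set of measure $\simeq mc_R$, whereas $\|F_0\circ\pi_R\|_p^p\lesssim c_R$. Both constants are thus $\gtrsim m^{1/p}$.

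Next take $F=\sum_{k=0}^mF_0(\cdot-(0,2k))$, which is also $1$-Lipschitz. If $\pi_R(x)\in D_k$ with $0\le k\le m$, then all the $m-1$ increments along $t_1,\dots,t_m$ have modulus at least $1/2$. Such $x$ form a set of measure $\simeq mc_R\gtrsim\|F\circ\pi_R\|_p^p$. Both constants are thus $\gtrsim m^{1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}]
By \eqref{kd}, there are $\xi$ and $\eta$ with $|\xi|_*=|\eta|_*=1$ and $\langle(B-B^*)\xi,\eta\rangle=\kappa-1$. Then $\langle B\xi,\eta\rangle\ge(\kappa-2)/2$, and Proposition~\ref{lower} applies if $\kappa\ge2002$.

For smaller $\kappa$, it is enough to bound the constants from below by an absolute constant. Take $f=\operatorname{sign}x_1$. In $L^2(\gamma)$, the function $\cH_tf$ tends to $f$ as $t\to0$ and to $0$ as $t\to\infty$. So for suitable $s<t$ we have $|\cH_tf-\cH_sf|>1/2$ on a set of measure at least $1/2$.
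\end{proof}

Finally, we show that the positive definiteness of $Q$, assumed in \cite{CCS} and in our theorems, is necessary.

\begin{proposition}
If $Q$ is singular and $Q_\infty$ is invertible, then neither the jump inequality nor the oscillation inequality of weak type $(p,p)$ holds, for any $1\le p<\infty$.
\end{proposition}

\begin{proof}
Take $\eta\ne0$ with $Q\eta=0$. Since $B$ is invertible, there is a $\xi$ with $|\xi|_*\le1$ and $\langle B\xi,\eta\rangle>0$. All multiples of $\eta$ have seminorm $0$. So Proposition~\ref{lower} applies with arbitrarily large $\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus} P. Auscher, \emph{Change of angle in tent spaces}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 297--301.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

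\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{CCSmax} V. Casarino, P. Ciatti and P. Sj\"ogren, \emph{On the maximal operator of a general Ornstein--Uhlenbeck semigroup}, Math. Z. \textbf{301} (2022), 2393--2413.

\bibitem{CCSjump} V. Casarino, P. Ciatti and P. Sj\"ogren, \emph{Weak type $(1,1)$ jump inequalities in a nonsymmetric Gaussian setting}, arXiv:2510.18755.

\bibitem{CCS} V. Casarino, P. Ciatti and P. Sj\"ogren, \emph{Sharp variational, jump and oscillation bounds in a general Gaussian context}, arXiv:2609.19959.

\bibitem{CFMP} R. Chill, E. Fa\v{s}angov\'a, G. Metafune and D. Pallara, \emph{The sector of analyticity of the Ornstein--Uhlenbeck semigroup on $L^p$ spaces with respect to invariant measure}, J. London Math. Soc. \textbf{71} (2005), 703--722.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 889--935.

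\bibitem{JR} R. L. Jones and K. Reinhold, \emph{Oscillation and variation inequalities for convolution powers}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1809--1829.

\bibitem{LLL} X. Lai, B. Li and J. Li, \emph{Optimal orders for Hilbert-valued Littlewood--Paley functions of symmetric semigroups}, arXiv:2611.10710.

\bibitem{LMX} C. Le Merdy and Q. Xu, \emph{Strong $q$-variation inequalities for analytic semigroups}, Ann. Inst. Fourier \textbf{62} (2012), 2069--2097.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MSZ} M. Mirek, E. M. Stein and P. Zorin-Kranich, \emph{Jump inequalities via real interpolation}, Math. Ann. \textbf{376} (2020), 797--819.

\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

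\bibitem{SS} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{W} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, \emph{The Lebesgue differentiation theorem in infinite dimensions}, arXiv:2612.15441.

\end{thebibliography}

\end{document}
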